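\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,nohead,left=2.5cm,right=2.5cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Maximal Domains for Stability in Many-to-Many Matching with Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the choice domains that guarantee a stable allocation in
unitary many-to-many matching with contracts. We consider domains that contain
two standard classes: the substitutable choice functions, and the unilaterally
substitutable choice functions that satisfy the law of aggregate demand. A pair
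of such domains guarantees stability if and only if both sides are unilaterally
substitutable and one side obeys the law of aggregate demand whenever a smaller
menu reverses its choice between two contracts with the same partner. There are
therefore exactly two maximal pairs, and there is a largest domain common to
both sides. In particular, stable allocations exist in a broad class of markets
in which neither side is substitutable. If all agents are unilaterally
substitutable and satisfy the law of aggregate demand, the rural hospitals
theorem also holds.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In matching with contracts, an agent decides whom to work with and on what
terms \citep{HM2005}. We consider markets in which doctors and hospitals can
both have many partners, and each doctor--hospital pair signs no more than one
contract. Such markets are called unitary. In them, the terms that an agent
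wants with one partner may depend on the other contracts available to that
agent. This dependence violates substitutability, and it can arise on both sides
of the market.

We ask which restrictions on choice are necessary and sufficient, in the
maximal-domain sense, for a stable allocation to exist. The question goes back
to \citet{HK2008}, who showed that substitutability is not necessary in
many-to-one markets and asked what should replace it. It has been answered in
some neighboring models. If a pair may sign several contracts, substitutability
is necessary as well as sufficient \citep{HKom2017}. If doctors have unit demand
and hospitals have two positions, bilateral substitutability is a maximal domain
\citep{Tello2016}. For unitary many-to-many markets, \citet{GJMNO2026} propose
an answer for the weaker notion of pairwise stability. To our knowledge, the
question has remained open in these markets for stability against all blocking
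sets.

The known sufficient conditions relax substitutability on one side.
\citet{HK2010} introduce unilateral and bilateral substitutability for hospitals
that face unit-demand doctors. \citet{BHZ2021} allow doctors to sign many
contracts. Their hospitals satisfy a version of the observable substitutability
across doctors of \citet{HKW2021}, and their doctors are substitutable and
satisfy the law of aggregate demand. \citet{Yang2026} dispenses with the law of
aggregate demand when hospitals are unilaterally substitutable, and obtains a
doctor-optimal stable allocation. \citet{BH2026} treat nonunitary markets with
responsive doctors. In all of these results doctors are substitutable, so each
doctor ranks the terms available at a given hospital independently of her other
options.

Our first result removes this asymmetry. Say that a \emph{reversal} occurs when
an agent chooses \(z\) over another contract \(t\) with the same partner, but
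chooses \(t\) over \(z\) after some contracts with other partners are withdrawn.
The agent satisfies \emph{aggregate demand at reversals} if, at the smaller
menu, the availability of \(t\) does not reduce the number of contracts chosen.
Substitutable agents have no reversals, and the law of aggregate demand implies
the condition directly. We show that a stable allocation exists whenever all
agents are unilaterally substitutable and the agents on one side satisfy
aggregate demand at reversals. For instance, both sides may use rules of the
kind studied by \citet{SS2013}, which are unilaterally substitutable and satisfy
the law of aggregate demand but are not substitutable.

The proof uses a monotone operator, in the tradition of \citet{Adachi2000},
\citet{Fleiner2003}, and \citet{HM2005}. As in \citet{BH2026} and
\citet{Yang2026}, we read unilateral substitutability as a monotonicity property
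of the set of chosen partners. Each hospital reports all contracts that it would
accept from a doctor as her only offer, a device related to the substitutable
completions of \citet{HKom2019} and \citet{Kadam2017}. The new ingredient is on
the doctors' side. A doctor offers every contract that can \emph{represent} its
relationship, meaning that her choice of partners would not change if the other
terms with that hospital disappeared. The hospital then selects the terms.
Aggregate demand at reversals ensures that every renegotiation that could block
the outcome has already been offered.

Our second group of results shows that neither hypothesis can be weakened. If a
single hospital is not unilaterally substitutable, existence can fail even
though all other agents are unilaterally substitutable and satisfy the law of
aggregate demand. Thus, unilateral substitutability, which \citet{Kasuya2021}
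shows to be necessary for doctor-optimality in many-to-one markets, is here
necessary for existence itself. Moreover, any unilaterally substitutable doctor
and hospital that both violate aggregate demand at reversals can be placed in a
market with no stable allocation.

These results combine into a characterization. Call a domain \emph{rich} if it
contains the substitutable choice functions and the unilaterally substitutable
choice functions that satisfy the law of aggregate demand. Let \(\mathfrak U\)
be the unilaterally substitutable domain, and let \(\mathfrak U^r\) consist of
its members that satisfy aggregate demand at reversals. The maximal pairs of
rich domains that guarantee stability are exactly
\[
(\mathfrak U^r,\mathfrak U)
\qquad\text{and}\qquad
(\mathfrak U,\mathfrak U^r).
\]
If the same restriction is imposed on both sides, \(\mathfrak U^r\) is the
largest rich domain that works. The richness requirement matters. Unit-demand
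doctors do not form a rich domain, so the characterization does not settle the
original many-to-one form of the question.

Finally, when both sides are unilaterally substitutable and satisfy the law of
aggregate demand, the number of partners of each agent is constant across stable
allocations. This extends the rural hospitals theorems of \citet{Alkan2002} and
\citet{HK2010} to markets in which neither side is substitutable.

Section~\ref{sec:model} presents the model and the conditions on choice.
Section~\ref{sec:existence} proves existence, and Section~\ref{sec:necessity}
gives the two nonexistence theorems. Section~\ref{sec:characterization} derives
the maximal domains and the rural hospitals theorem.
Section~\ref{sec:conclusion} offers closing remarks. The appendices contain the
remaining proofs.

\section{Model and choice conditions}
\label{sec:model}

\subsection{Markets and stability}

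There are finitely many doctors \(D\), hospitals \(H\), and contracts \(X\).
Every contract has two parties, one doctor and one hospital. For \(S\subseteq X\)
and an agent \(a\), let \(S_a\) be the set of contracts in \(S\) to which \(a\)
is a party, and let \(S_{-a}:=S\setminus S_a\). We abbreviate \(S\cup\{x\}\) to
\(S+x\) and \(S\setminus\{x\}\) to \(S-x\).

Agent \(a\) has a choice function \(C_a\) that selects a subset of each menu
\(S\subseteq X_a\). For arbitrary \(S\subseteq X\), we put \(C_a(S):=C_a(S_a)\),
and we use the same convention for the other operators defined below. The
subscripts \(D\) and \(H\) denote unions over the corresponding side. When the
agent is fixed, we omit the subscript and call the other party to a contract its
\emph{partner}. The set of partners of the contracts in \(C(S)\) is denoted by
\(P(S)\).

A choice function is \emph{unitary} if it never selects two contracts with the
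same partner, so that \(|C(S)|=|P(S)|\). It satisfies \emph{irrelevance of
rejected contracts} (IRC) if
\[
C(S')\subseteq S\subseteq S'
\quad\Longrightarrow\quad
C(S)=C(S');
\]
see \citet{AS2013}.

\begin{assumption}
\label{ass:standing}
All choice functions are unitary and satisfy IRC.
\end{assumption}

This assumption is maintained throughout. It holds whenever choices maximize a
strict preference over bundles that contain at most one contract per partner.

An allocation \(Y\subseteq X\) is \emph{individually rational} if
\(C_a(Y)=Y_a\) for every agent \(a\). It is \emph{blocked} by a nonempty set
\(Z\subseteq X\setminus Y\) if \(Z_a\subseteq C_a(Y\cup Z)\) for every agent
\(a\). It is \emph{stable} if it is individually rational and not blocked.

A choice function is \emph{substitutable} if \(C(S')\cap S\subseteq C(S)\)
whenever \(S\subseteq S'\). It satisfies the \emph{law of aggregate demand}
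(LAD) if \(|C(S)|\leq|C(S')|\) whenever \(S\subseteq S'\). It is
\emph{unilaterally substitutable} \citep{HK2010} if
\[
z\in C(S+x+z)
\quad\Longrightarrow\quad
z\in C(S+z)
\]
for all contracts \(x,z\) and all menus \(S\) that contain no contract with the
partner of \(z\). We apply these definitions to doctors and hospitals alike.

\subsection{Acceptable contracts}

Fix an agent. A contract \(z\) with partner \(p\) is \emph{acceptable at} \(S\)
if
\[
z\in C(S_{-p}+z).
\]
Let \(A(S)\) be the set of such contracts. A contract can be acceptable at \(S\)
without belonging to \(S\), and its acceptability does not depend on \(S_p\).

\begin{lemma}[Acceptability]
\label{lem:acceptability}
The following statements hold.
\begin{enumerate}
\item[(i)] \(C(S)\subseteq A(S)\). Moreover, \(p\in P(S)\) if and only if
\(S_p\cap A(S)\neq\emptyset\).
\item[(ii)] If the partner of \(z\) is not in \(P(S)\) and \(z\in A(C(S))\),
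then \(z\in A(S)\).
\item[(iii)] \(C\) is unilaterally substitutable if and only if
\(A(S')\subseteq A(S)\) whenever \(S\subseteq S'\).
\item[(iv)] Suppose that \(C\) is unilaterally substitutable. If
\(S\subseteq S'\), \(S_{-p}=S'_{-p}\), and \(p\in P(S)\), then
\(p\in P(S')\subseteq P(S)\).
\end{enumerate}
\end{lemma}

Appendix~\ref{app:acceptability} gives the proof. By part~(iv), further terms
from a chosen partner can displace other partners but cannot attract new ones.

\subsection{Aggregate demand at reversals}

\begin{definition}
\label{def:ADR}
Let \(z\) and \(t\) be distinct contracts with the same partner \(p\), and let
\(S\subseteq S'\) be menus with \(S'_p=\emptyset\). The tuple \((z,t,S,S')\) is
a \emph{reversal} if
\[
z\in C(S'+z+t)
\qquad\text{and}\qquad
t\in C(S+z+t).
\]
The choice function satisfies \emph{aggregate demand at reversals} (ADR) if
every reversal satisfies
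\[
|C(S+z)|\leq|C(S+z+t)|.
\]
\end{definition}

A reversal is a violation of the Pareto separability condition of
\citet{HK2010}. A substitutable choice function has none, because it would have
to select both \(z\) and \(t\) from \(S+z+t\). Hence, ADR follows from
substitutability, and it also follows from LAD.

In the next two examples, \(z\) and \(t\) have the same partner, while \(u\) and
\(v\) belong to two further partners. The agent chooses the first available
bundle on the list.

\begin{example}
\label{ex:ADR}
Consider the list
\[
\{z,v\},\ \{t,u,v\},\ \{t,v\},\ \{u,v\},\ \{v\},\ \{t,u\},\ \{z,u\},\
\{t\},\ \{z\},\ \{u\},\ \emptyset.
\]
The contracts \(z,t,v\) are always acceptable, and \(u\) is acceptable unless
both \(z\) and \(v\) are offered. The choice function is therefore unilaterally
substitutable. The agent chooses \(z\) over \(t\) exactly when \(v\) is offered,
so substitutability fails. Every reversal has \(S\subseteq\{u\}\), and ADR
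holds. LAD fails when \(z\) is added to \(\{t,u,v\}\).
\end{example}

\begin{example}
\label{ex:not-ADR}
Consider the list
\[
\{z,v\},\ \{t,v\},\ \{v\},\ \{t\},\ \{z,u\},\ \{z\},\ \{u\},\ \emptyset.
\]
Again \(z,t,v\) are always acceptable, and now \(u\) is acceptable unless \(t\)
or \(v\) is offered. This choice function is unilaterally substitutable, but it
violates ADR at the reversal \((z,t,\{u\},\{u,v\})\).
\end{example}

\section{Existence of stable allocations}
\label{sec:existence}

\subsection{Representative contracts}

In this subsection, fix a doctor whose choice function is unilaterally
substitutable and satisfies ADR. All menus consist of her contracts.

\begin{definition}
\label{def:representative}
A contract \(z\) with hospital \(p\) is \emph{representative at} \(M\) if
\[
p\in P(S_{-p}+z)=P(S+z)
\qquad
\text{for every }S\subseteq M.
\]
The set of these contracts is denoted by \(R(M)\).
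\end{definition}

A representative contract can stand in for all other available terms with its
hospital without changing the doctor's choice of partners. The definition
immediately gives \(R(M)\subseteq A(M)\), and it gives \(R(M')\subseteq R(M)\)
whenever \(M\subseteq M'\).

\begin{lemma}[Chosen contracts]
\label{lem:chosen}
For every menu \(M\), we have \(C(M)\subseteq R(M)\).
\end{lemma}

The main difficulty is that a hospital may select a representative contract that
the doctor would not have chosen herself. She may then want another partner, or
she may want to revise several terms at once. The next lemma addresses both
possibilities.

\begin{lemma}[Selections of representatives]
\label{lem:selection}
Suppose that \(Y\subseteq M\cap R(M)\) consists of exactly one contract with
each hospital in \(P(M)\). Let \(N\) be the set of contracts in \(M\) whose
hospital is not in \(P(M)\).
\begin{enumerate}
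\item[(i)] \(C(Y\cup N)=Y\).
\item[(ii)] If every contract in \(Z\) is with a hospital in \(P(M)\), then
\[
C(Y\cup Z)\cap M\subseteq R(M).
\]
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:representatives}. In part~(ii), the
set \(Z\) need not be contained in \(M\).

\subsection{Fixed points and stability}

For \(O\subseteq X\), define
\[
\Phi(O):=R_D(A_H(O)).
\]
Given the offers \(O\), hospitals report the contracts that they find
acceptable, and doctors respond with the contracts that are representative at
this report.

\begin{theorem}[Existence]
\label{thm:existence}
Suppose that all agents are unilaterally substitutable and all doctors satisfy
ADR. Then \(\Phi\) has a least fixed point, and \(C_H(O)\) is stable for every
fixed point \(O\). In particular, a stable allocation exists.
\end{theorem}

\begin{proof}
Both \(A_H\) and \(R_D\) reverse inclusion, so \(\Phi\) preserves it. Iterating
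\(\Phi\) from the empty set therefore leads to the least fixed point.

Let \(O\) be any fixed point, and set
\[
M:=A_H(O),
\qquad
Y:=C_H(O).
\]
Then \(O=R_D(M)\), and \(Y\subseteq O\cap M\) by
Lemma~\ref{lem:acceptability}(i).

Fix a doctor \(d\). If \(h\in P_d(M)\), the contract with \(h\) in \(C_d(M)\)
belongs to \(O\cap M\) by Lemma~\ref{lem:chosen}.
Lemma~\ref{lem:acceptability}(i) then gives \(d\in P_h(O)\), so \(Y\) contains
exactly one contract between \(d\) and \(h\). Conversely, every contract in
\(Y_d\) lies in \(M\cap A_d(M)\), so its hospital is in \(P_d(M)\). Thus,
Lemma~\ref{lem:selection} applies to \(Y_d\) and \(M_d\). Writing \(N^d\) for
the corresponding set \(N\), we obtain
\begin{equation}
\label{eq:doctor}
C_d(Y_d\cup N^d)=Y_d
\qquad\text{and}\qquad
|Y_d|=|C_d(M)|.
\end{equation}
By IRC, \(C_d(Y)=Y_d\) for every doctor and \(C_h(Y)=Y_h\) for every hospital.
Hence, \(Y\) is individually rational.

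Suppose that \(Z\) blocks \(Y\). We first show that \(Z\) creates no new
relationship. Assume that \(z\in Z\) joins a doctor \(d\) and a hospital \(h\)
that have no contract in \(Y\). Parts (i) and (iii) of
Lemma~\ref{lem:acceptability} give \(z\in A_d(Y)\cap A_h(Y)\). Since
\(Y_h=C_h(O)\), part~(ii) of that lemma gives \(z\in A_h(O)\subseteq M\).
Therefore, \(z\in N^d\). By \eqref{eq:doctor} and IRC, \(C_d(Y+z)=Y_d\), which
contradicts \(z\in A_d(Y)\).

Now take a hospital \(h\) with \(Z_h\neq\emptyset\). If
\(C_h(O\cup Z)\subseteq O\), then IRC gives \(C_h(O\cup Z)=Y_h\), and hence
\(C_h(Y\cup Z)=Y_h\). This is impossible because \(Z\) blocks \(Y\). So there is
a contract
\[
z\in C_h(O\cup Z)\setminus O.
\]
This contract belongs to \(Z\), and it belongs to
\(A_h(O\cup Z)\subseteq A_h(O)\subseteq M\). Let \(d\) be its doctor. Since
\(Z\) creates no new relationship, Lemma~\ref{lem:selection}(ii) yields
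\[
z\in C_d(Y\cup Z)\cap M\subseteq R_d(M)\subseteq O,
\]
a contradiction.
\end{proof}

The model is symmetric, so a stable allocation also exists when ADR is imposed
on hospitals instead of doctors. If doctors satisfy LAD, then
Lemma~\ref{lem:acceptability}(iv) shows that \(R_D=A_D\). In that case the
iteration finds a stable allocation with \(O(|X|^2)\) evaluations of the choice
functions.

\section{Markets without stable allocations}
\label{sec:necessity}

\subsection{Necessity of unilateral substitutability}

In many-to-one markets, bilateral substitutability suffices for existence
\citep{HK2010}. That relaxation is no longer available once doctors can hold two
contracts and their ranking of terms can depend on the second one.

\begin{theorem}[Necessity of unilateral substitutability]
\label{thm:US-necessary}
Let \(C\) be a choice function that is not unilaterally substitutable. There is
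a market with no stable allocation in which one hospital has choice function
\(C\), all other hospitals have unit demand, and every doctor is unilaterally
substitutable, satisfies LAD, and chooses at most two contracts.
\end{theorem}

Appendix~\ref{app:nonexistence} contains the construction. A failure of
unilateral substitutability gives contracts \(x\) and \(z\) such that the
hospital wants \(z\) only when \(x\) is available. We arrange that rejecting
\(z\) starts a chain of displacements that makes \(x\) available. The chain
passes through the other doctors of the hospital and changes their rankings of
terms, so that they always support the revision that the hospital wants.

Together with Theorem~\ref{thm:existence}, this shows that unilateral
substitutability of hospitals is necessary and sufficient for guaranteed
existence when doctors range over the unilaterally substitutable choice
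functions that satisfy LAD.

\subsection{Violations on both sides}

A \emph{restriction} of a choice function is obtained by deleting some of the
agent's contracts and leaving all choices from the remaining menus unchanged.

\begin{theorem}[Necessity of aggregate demand at reversals]
\label{thm:ADR-necessary}
Let \(C\) and \(\widehat C\) be unilaterally substitutable choice functions that
both violate ADR. There is a market with no stable allocation in which, up to
renaming, one doctor uses a restriction of \(C\) and one hospital uses a
restriction of \(\widehat C\). Each remaining agent is either substitutable, or
unilaterally substitutable and satisfies LAD.
\end{theorem}

This theorem is also proved in Appendix~\ref{app:nonexistence}. The two agents
share the two contracts involved in their reversals, in opposite roles. Each
contract leads one of them to drop another partner. The rest of the market then
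changes the menus so that both prefer the other contract.

The theorem permits \(C=\widehat C\). By Example~\ref{ex:not-ADR}, unilateral
substitutability on both sides therefore does not guarantee existence.

\section{Characterization and consequences}
\label{sec:characterization}

\subsection{Maximal domains}

A \emph{domain} is a class of choice functions that is closed under restriction
and under renaming of contracts and partners. A domain is \emph{rich} if it
contains all substitutable choice functions and all unilaterally substitutable
choice functions that satisfy LAD. A pair of domains
\((\mathfrak D,\mathfrak H)\) \emph{guarantees stability} if a stable allocation
exists in every finite market whose doctors have choice functions in
\(\mathfrak D\) and whose hospitals have choice functions in \(\mathfrak H\).

Recall that \(\mathfrak U\) is the class of unilaterally substitutable choice
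functions and that \(\mathfrak U^r\) is the subclass satisfying ADR. Both are
rich domains. Example~\ref{ex:not-ADR} shows that they differ, and
Example~\ref{ex:ADR} shows that \(\mathfrak U^r\) is strictly larger than the
union of the two classes that define richness.

\begin{theorem}[Characterization]
\label{thm:characterization}
A pair of rich domains \((\mathfrak D,\mathfrak H)\) guarantees stability if and
only if both domains are contained in \(\mathfrak U\) and at least one is
contained in \(\mathfrak U^r\).
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:existence} and symmetry. Conversely,
suppose that the pair guarantees stability. By richness, the auxiliary agents in
Theorems~\ref{thm:US-necessary} and~\ref{thm:ADR-necessary} are allowed on
either side. Theorem~\ref{thm:US-necessary} therefore gives
\(\mathfrak H\subseteq\mathfrak U\), and its mirror image gives
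\(\mathfrak D\subseteq\mathfrak U\). If each domain contained a violation of
ADR, Theorem~\ref{thm:ADR-necessary} would produce a market in these domains
with no stable allocation.
\end{proof}

\begin{corollary}[Maximal domains]
\label{cor:maximal}
Among pairs of rich domains that guarantee stability, the maximal pairs are
\((\mathfrak U^r,\mathfrak U)\) and \((\mathfrak U,\mathfrak U^r)\). A rich
domain \(\mathfrak D\) guarantees stability when imposed on both sides if and
only if \(\mathfrak D\subseteq\mathfrak U^r\).
\end{corollary}

Every auxiliary choice function in our constructions is induced by a
lexicographic strict preference over bundles. The characterization therefore
remains valid if attention is confined to choice functions induced by strict
preferences.

As with other maximal-domain results, a particular market outside these domains
may still have a stable allocation. A side whose domain is not rich can also
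leave more room for the other side. This happens in \citet{BHZ2021}, where
doctors are substitutable and satisfy LAD, and hospitals need not be
unilaterally substitutable. Theorem~\ref{thm:US-necessary} shows that their
hospital condition cannot be retained if doctors are only required to be
unilaterally substitutable and to satisfy LAD.

\subsection{The number of partners}

\begin{theorem}[Rural hospitals]
\label{thm:rural}
Suppose that all agents are unilaterally substitutable and satisfy LAD. Then
\(|Y_a|=|Y'_a|\) for every agent \(a\) and all stable allocations \(Y\) and
\(Y'\).
\end{theorem}

\begin{proof}
Let \(O^*\) be the least fixed point of \(\Phi\), and set \(M^*:=A_H(O^*)\) and
\(Y^*:=C_H(O^*)\). Fix a stable allocation \(Y\). Let \(E\) be the set of all
contracts between pairs that are matched in \(Y\), and define
\[
V:=A_D(Y)\setminus E,
\qquad
O:=E\cup V.
\]

Fix a hospital \(h\). No contract in \(V_h\) belongs to \(A_h(Y)\), since such a
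contract would block \(Y\). Lemma~\ref{lem:acceptability} and IRC give
\(C_h(Y\cup V)=Y_h\). Now add the contracts in \(E_h\), one doctor at a time. By
Lemma~\ref{lem:acceptability}(iv) and LAD, the set of chosen doctors never
changes. Hence,
\[
|C_h(O)|=|Y_h|.
\]
If \(y\in Y_h\) has doctor \(d\), the same argument with the step for \(d\)
omitted gives \(y\in C_h(O_{-d}+y)\). Thus, \(Y\subseteq A_H(O)\), and
\[
\Phi(O)\subseteq A_D(A_H(O))\subseteq A_D(Y)\subseteq O.
\]
All iterates of \(\Phi\) from the empty set are therefore contained in \(O\). It
follows that \(O^*\subseteq O\) and \(Y\subseteq M^*\). By LAD and
\eqref{eq:doctor},
\[
|Y_d|\leq|C_d(M^*)|=|Y^*_d|
\qquad\text{and}\qquad
|Y^*_h|\leq|C_h(O)|=|Y_h|
\]
for every doctor \(d\) and hospital \(h\). The doctors' inequalities add up to
\(|Y|\leq|Y^*|\), and the hospitals' inequalities add up to \(|Y^*|\leq|Y|\).
Each inequality is therefore an equality.
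\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Stability in unitary many-to-many markets does not require a substitutable side.
Doctors and hospitals may both let their preferred terms depend on their other
options. It suffices that all agents are unilaterally substitutable and that, on
one side, a reversal of terms never causes the loss of a partner. That side can
leave the selection of terms to the other.

Among rich domains, these requirements are also necessary. The resulting
boundary is symmetric between the two sides, with two maximal pairs and one
largest common domain. When the law of aggregate demand holds throughout the
market, the number of relationships of each agent is independent of the stable
allocation selected.

\appendix

\section{Properties of acceptability}
\label{app:acceptability}

\begin{proof}[Proof of Lemma~\ref{lem:acceptability}]
(i) Let \(z\in C(S)\) have partner \(p\). Unitarity gives
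\(C(S)\subseteq S_{-p}+z\subseteq S\), so IRC gives \(C(S_{-p}+z)=C(S)\). Hence,
\(z\in A(S)\). If instead \(p\notin P(S)\) and \(z\in S_p\), the same inclusions
hold, and \(z\notin C(S)=C(S_{-p}+z)\).

(ii) Let \(p\notin P(S)\) be the partner of \(z\). By IRC, \(C(S_{-p})=C(S)\).
Suppose that \(z\notin A(S)\). Then IRC gives \(C(S_{-p}+z)=C(S)\). Applying IRC
to
\[
C(S)\subseteq C(S)+z\subseteq S_{-p}+z
\]
yields \(C(C(S)+z)=C(S)\). Thus, \(z\notin A(C(S))\).

(iii) Suppose that \(C\) is unilaterally substitutable, \(S\subseteq S'\), and
\(z\in A(S')\) has partner \(p\). Remove the contracts of \(S'_{-p}\setminus S\)
from \(S'_{-p}+z\) one at a time. Contract \(z\) remains chosen at each step, so
\(z\in A(S)\). Conversely, suppose that \(A\) reverses inclusion. If
\(S_p=\emptyset\) and \(z\in C(S+x+z)\) has partner \(p\), then
\(z\in A(S+x+z)\subseteq A(S)\) by~(i). This says that \(z\in C(S+z)\).

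(iv) By~(i), some contract in \(S_p\) is acceptable at \(S\). Since
\(S_{-p}=S'_{-p}\), it is acceptable at \(S'\), and \(p\in P(S')\). If
\(q\in P(S')\) and \(q\neq p\), some contract in \(S'_q=S_q\) belongs to
\(A(S')\subseteq A(S)\). Hence, \(q\in P(S)\).
\end{proof}

\section{Technical results for representative contracts}
\label{app:representatives}

\begin{proof}[Proof of Lemma~\ref{lem:chosen}]
Let \(z\in C(M)\) have hospital \(p\), and take \(S\subseteq M\). Since
\(z\in A(M)\subseteq A(S)\), we have \(p\in P(S_{-p}+z)\).
Lemma~\ref{lem:acceptability}(iv) gives
\[
p\in P(S+z)\subseteq P(S_{-p}+z).
\]
Let \(t\) be the contract with \(p\) in \(C(S+z)\). By IRC,
\[
C(S+z)=C(S_{-p}+z+t).
\]
If \(t=z\), the two partner sets coincide. Otherwise, \(t\in M\), and IRC gives
\(C(M_{-p}+z+t)=C(M)\), which contains \(z\). Thus, \((z,t,S_{-p},M_{-p})\) is a
reversal. ADR implies \(|P(S_{-p}+z)|\leq|P(S+z)|\), so the inclusion above is
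an equality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:selection}]
(i) Start with \(M\). For each \(y\in Y\) in turn, delete the other contracts
with the hospital of \(y\). Every menu in this sequence is contained in \(M\)
and contains \(Y\). Since \(Y\subseteq R(M)\), no step changes the set of chosen
partners. The last menu is \(Y\cup N\). Hence, \(P(Y\cup N)=P(M)\), and
\(C(Y\cup N)=Y\).

(ii) Set \(K:=Y\cup Z\cup N\). By~(i) and Lemma~\ref{lem:acceptability}(i), no
contract in \(N\) is acceptable at \(Y\cup N\). None is therefore acceptable at
\(K\), and IRC gives
\[
C(K)=C(Y\cup Z).
\]
Fix \(z\in C(K)\cap M\). Its hospital \(p\) belongs to \(P(M)\). Let \(y\) be
the contract with \(p\) in \(Y\). We claim that
\begin{equation}
\label{eq:interchange}
P(S+z)=P(S+y)
\qquad
\text{for every }S\subseteq M_{-p}.
\end{equation}
The proof is by induction on \(|S\setminus K|\).

Suppose first that \(C(K\cup S)\subseteq K\). This case includes
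\(S\subseteq K\). By IRC, \(z\in C(K\cup S)\), so \(z\in R(K\cup S)\) by
Lemma~\ref{lem:chosen}. We also have \(y\in R(M)\). The menu \(S+y+z\) is
contained in both \(K\cup S\) and \(M\), and therefore
\[
P(S+z)=P(S+y+z)=P(S+y).
\]

Otherwise, there is a contract \(s\in C(K\cup S)\setminus K\). It belongs to
\(S\setminus N\), so its hospital \(g\) lies in \(P(M)\) and differs from \(p\).
Let \(y'\) be the contract with \(g\) in \(Y\), and put
\[
S':=S_{-g}+y'.
\]
Then \(S'\subseteq M_{-p}\) and \(|S'\setminus K|<|S\setminus K|\). Take
\(w\in\{y,z\}\). The menu \(S+w+y'\) is contained in both \(K\cup S\) and \(M\).
Lemma~\ref{lem:chosen} gives \(s\in R(K\cup S)\), and hence
\[
P(S+w)=P(S_{-g}+w+s)=P(S+w+y').
\]
Since \(y'\in R(M)\),
\[
P(S+w+y')=P(S'+w).
\]
Thus, \(P(S+w)=P(S'+w)\) for both values of \(w\). The induction hypothesis for
\(S'\) now proves \eqref{eq:interchange}.

Finally, take any \(S\subseteq M\). By \eqref{eq:interchange} and \(y\in R(M)\),
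\[
p\in P(S_{-p}+z)=P(S_{-p}+y)=P(S+z+y).
\]
Two applications of Lemma~\ref{lem:acceptability}(iv) give
\[
P(S+z+y)\subseteq P(S+z)\subseteq P(S_{-p}+z).
\]
The outer sets are equal, so all three are equal. Therefore, \(z\in R(M)\).
\end{proof}

\section{The nonexistence constructions}
\label{app:nonexistence}

Both constructions use the following agents. A \emph{switch} has a set
\(\Sigma\) of \emph{signal contracts}, with distinct partners, and a set \(L\)
of contracts with one further partner. It is specified by a subset
\(L_0\subseteq L\) and, for each subset of \(\Sigma\), a strict ranking of
\(L\). A switch chooses every signal contract offered to it. It also chooses the
best eligible contract offered, if there is one, according to the ranking
attached to the offered signals. All contracts in \(L\) are eligible when no
signal is offered. Otherwise, only those in \(L_0\) are eligible.

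When \(\Sigma=\{y\}\) and \(L_0=L\), we also allow a switch to have a
\emph{fallback contract} with a new partner. This contract is chosen exactly
when it is offered and \(y\) is not.

\begin{lemma}
\label{lem:switch}
Every switch is unitary and unilaterally substitutable, and it satisfies IRC and
LAD.
\end{lemma}

\begin{proof}
Unitarity is immediate. Signals are never rejected, so removing rejected
contracts changes neither eligibility nor the ranking. This gives IRC. The
contracts in \(\Sigma\cup L_0\) are always acceptable, and all other contracts
are acceptable exactly when no signal is offered.
Lemma~\ref{lem:acceptability}(iii) gives unilateral substitutability. Adding a
contract that is not a signal cannot reduce the number chosen. An added signal
is chosen, and it causes the loss of at most one partner. Hence, LAD holds.
\end{proof}

We also use one consequence of IRC repeatedly. Suppose that \(Y\) is
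individually rational, \(Y_a\subseteq U\), and \(B=C_a(U)\). Then
\begin{equation}
\label{eq:target}
C_a(Y_a\cup B)=B,
\qquad\text{and}\qquad
B\setminus Y\neq\emptyset\ \text{ if }Y_a\neq B.
\end{equation}
Indeed, if \(B\subseteq Y_a\), the first identity gives \(B=C_a(Y_a)=Y_a\).

\begin{proof}[Proof of Theorem~\ref{thm:US-necessary}]
Let \(h\) be the hospital with choice function \(C\). There are contracts
\(x,z\) and a menu \(S\), containing no contract with the doctor \(e\) of \(z\),
such that
\[
z\notin W:=C(S+z)
\qquad\text{and}\qquad
z\in W':=C(S+x+z).
\]
Since \(W\neq W'\), we have \(x\notin S+z\), and IRC implies \(x\in W'\). By
unitarity, the doctor of \(x\) is not \(e\). Set \(V:=W\cup W'\). Then IRC gives
\[
C(V)=W'
\qquad\text{and}\qquad
C(V-x)=W.
\]
Contracts of \(h\) outside \(V\) are never chosen by their doctors and play no
further role.

Let \(d_1,\ldots,d_m\) be the doctors other than \(e\) who have contracts in
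\(V\), ordered so that \(d_m\) is the doctor of \(x\). Put \(d_0:=e\). Add
hospitals \(g_1,\ldots,g_m\). Hospital \(g_i\) has a contract \(u_i\) with
\(d_{i-1}\) and a contract \(y_i\) with \(d_i\). It has unit demand and ranks
\(u_i\) above \(y_i\). Here and below, a unit-demand agent prefers each listed
contract to being unmatched.

Doctor \(e\) has unit demand and ranks \(z\) above \(u_1\). For \(i\geq1\),
doctor \(d_i\) is a switch with signal \(y_i\) and \(L=V_{d_i}\). When \(y_i\)
is offered, she ranks her contract in \(W\) first, if she has one. When \(y_i\)
is not offered, she ranks her contract in \(W'\) first, if she has one. For
\(i<m\), she has \(L_0=L\) and fallback contract \(u_{i+1}\). Doctor \(d_m\) has
\(L_0=L-x\) and no fallback contract. By Lemma~\ref{lem:switch}, these agents
have the stated properties.

Suppose that \(Y\) is stable. If \(u_i\in Y\), then \(y_i\notin Y\), because
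\(g_i\) has unit demand. If \(u_i\notin Y\), then \(y_i\in Y\), since otherwise
\(\{y_i\}\) blocks. Similarly, for \(i<m\), individual rationality excludes
\(u_{i+1}\) when \(y_i\in Y\), and \(\{u_{i+1}\}\) blocks if neither contract is
in \(Y\). The same reasoning for \(e\) shows that exactly one of \(z\) and
\(u_1\) is in \(Y\). Consequently,
\[
y_i\in Y
\quad\Longleftrightarrow\quad
z\in Y
\qquad
\text{for }i=1,\ldots,m.
\]

If \(z\in Y\), then \(y_m\in Y\), so \(x\notin Y\). Hence,
\(Y_h\subseteq V-x\) and \(Y_h\neq W\). By \eqref{eq:target}, the set
\(W\setminus Y\) is nonempty and is chosen by \(h\) when added to \(Y\). Every
doctor involved holds her signal and ranks her contract in \(W\) first. Thus,
\(W\setminus Y\) blocks \(Y\).

If \(z\notin Y\), then no \(d_i\) holds her signal, and each ranks her contract
in \(W'\) first. Doctor \(e\) ranks \(z\) first. Since \(Y_h\subseteq V\),
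\eqref{eq:target} shows that \(W'\setminus Y\) blocks \(Y\). Both cases
contradict stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ADR-necessary}]
We first describe the two given agents, then complete the market, and finally
find a block for every candidate allocation.

\medskip\noindent\emph{The two given agents.}
Let \((z,t,S,S')\) be a reversal of \(C\) at which ADR fails, and set
\[
B^+:=C(S'+z+t),
\qquad
B^t:=C(S+z+t),
\qquad
B^z:=C(S+z).
\]
We have \(z\in B^+\) and \(t\in B^t\). Since \(z\in A(S')\subseteq A(S)\), we
also have \(z\in B^z\). Because \(|B^t|<|B^z|\), some contract \(u\in B^z\) has
a partner \(g\) with no contract in \(B^t\). This partner differs from the
partner of \(z\) and \(t\).

Replace \(S\) by \((B^t\cup B^z)\setminus\{z,t\}\), and then replace \(S'\) by
\(S\cup(B^+-z)\). By IRC, the three bundles are unchanged. Now \(u\) is the only
contract with \(g\) in \(S\), and \(S'\) contains at most one other contract
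with \(g\). Call that contract \(s\) if it exists. Let \(d\) be a doctor whose
choice function is the restriction of \(C\) to \(S'+z+t\).

Apply the same reduction to \(\widehat C\), naming the two contracts of its
reversal in the opposite order. We obtain menus \(T\subseteq T'\) and bundles
\[
F^+:=\widehat C(T'+z+t),
\qquad
F^z:=\widehat C(T+z+t),
\qquad
F^t:=\widehat C(T+t),
\]
with \(t\in F^+\), \(z\in F^z\), and \(t\in F^t\). There is a contract
\(v\in F^t\) whose partner \(e\) has no contract in \(F^z\), no other contract
in \(T\), and at most one other contract in \(T'\). Let \(h\) be a hospital
whose choice function is the restriction of \(\widehat C\) to \(T'+z+t\).

The contracts \(z\) and \(t\) join \(d\) and \(h\). Both are acceptable to \(h\)
at \(T\), and hence at every subset of \(T\). We call the remaining partners of
\(d\) and \(h\) their \emph{outer partners}. Those of \(d\) are hospitals, and
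those of \(h\) are doctors.

\medskip\noindent\emph{The rest of the market.}
Each outer partner \(k\neq g\) of \(d\) is a switch with two new signal
contracts \(\alpha_k,\beta_k\), with \(L=S'_k\) and \(L_0=S_k\). It ranks first
its contract, if any, in
\[
\begin{cases}
B^+ & \text{if no signal is offered},\\
B^t & \text{if }\alpha_k\text{ is offered},\\
B^z & \text{if }\beta_k\text{ is the only signal offered}.
\end{cases}
\]
Hospital \(g\) has one signal contract \(\beta_g\) and several \emph{call
contracts}, whose partners are introduced below. It always chooses \(u\) and
\(\beta_g\) when they are offered. It chooses an offered \(s\) exactly when
neither \(u\) nor \(\beta_g\) is offered, and it chooses the offered call
contracts exactly when \(u\) is not offered. This choice function is unitary and
substitutable, and it satisfies IRC.

The outer partners of \(h\) are defined in the same way, with
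\[
(T,T',e,v,F^+,F^z,F^t)
\quad\text{in place of}\quad
(S,S',g,u,B^+,B^t,B^z).
\]

It remains to connect the signals. Let \(k\) be an outer partner of \(d\).
\begin{itemize}
\item If \(k\neq g\), the other party to \(\alpha_k\) is a new unit-demand
doctor. She ranks a call contract with \(g\) above \(\alpha_k\).
\item The other party to \(\beta_k\) is a new unit-demand doctor. She ranks a
contract \(\gamma_k\), with a new unit-demand hospital, above \(\beta_k\). That
hospital ranks a call contract with \(e\) above \(\gamma_k\).
\end{itemize}
For the outer partners of \(h\), use the same construction with doctors and
hospitals interchanged and with \(g\) and \(e\) interchanged. Every agent other
than \(d\) and \(h\) is substitutable or is a switch.

\medskip\noindent\emph{Signals at a stable allocation.}
Suppose that \(Y\) is stable. Each call contract is the first choice of its
unit-demand party. Individual rationality and the absence of singleton blocks
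therefore imply that a call contract of \(g\) is in \(Y\) if and only if
\(u\notin Y\). Likewise, a call contract of \(e\) is in \(Y\) if and only if
\(v\notin Y\).

Every other contract in the two items above is the second choice of one
unit-demand party, and its other party always chooses it when offered. It is
thus in \(Y\) if and only if the first choice of that unit-demand party is not.
For the outer partners of \(d\), we obtain
\[
\alpha_k\in Y\iff u\in Y,
\qquad
\beta_k\in Y\iff v\notin Y.
\]
For the outer partners of \(h\), we obtain
\[
\alpha_k\in Y\iff v\in Y,
\qquad
\beta_k\in Y\iff u\notin Y.
\]
This determines a target bundle for each of \(d\) and \(h\):
\[
\begin{array}{c|cc|cc}
\text{Case} & u\in Y & v\in Y & \text{target of }d & \text{target of }h\\
\hline
1 & \text{no} & \text{yes} & B^+ & F^z\\
2 & \text{yes} & \text{no} & B^t & F^+\\
3 & \text{yes} & \text{yes} & B^t & F^z\\
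4 & \text{no} & \text{no} & B^z & F^t
\end{array}
\]
In each case, an outer partner chooses its contract in the target bundle when
that contract is added to \(Y\). For a switch, this follows from its ranking.
Hospital \(g\) has no contract in \(B^t\), always chooses \(u\), and chooses
\(s\) in Case~1. The argument for \(e\) is symmetric. Moreover, individual
rationality of the outer partners gives
\[
Y_d\subseteq S+z+t\quad\text{outside Case 1},
\qquad
Y_h\subseteq T+z+t\quad\text{outside Case 2}.
\]

\medskip\noindent\emph{Blocking sets.}
Each outer partner has at most one contract in each of the sets below, and that
contract belongs to the target bundle. It therefore suffices to check that the
set is nonempty and is chosen by \(d\) and \(h\).

In Case~1, both targets contain \(z\). By \eqref{eq:target}, \(d\) chooses
\(B^+\) from \(Y_d\cup B^+\), and \(h\) chooses \(F^z\) from \(Y_h\cup F^z\).
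Since \(v\in Y_h\setminus F^z\), the set \((B^+\cup F^z)\setminus Y\) is
nonempty. It blocks \(Y\).

In Case~2, both targets contain \(t\), and \(u\in Y_d\setminus B^t\). The same
argument shows that \((B^t\cup F^+)\setminus Y\) blocks \(Y\).

In Case~3, suppose first that \(z\in Y\). Then \(F^z\setminus Y\) does not
involve \(d\). Since \(v\in Y_h\setminus F^z\), it blocks \(Y\) by
\eqref{eq:target}. Suppose next that \(z\notin Y\). Since
\(u\in Y_d\setminus B^t\), the set \(B^t\setminus Y\) is nonempty and is chosen
by \(d\). It involves \(h\) only if \(t\notin Y\). In that event
\(Y_h\subseteq T\), so \(h\) chooses \(t\) from \(Y_h+t\). Thus,
\(B^t\setminus Y\) blocks \(Y\).

In Case~4, suppose first that \(t\in Y\). Then \(Y_h\subseteq T+t\). The set
\(F^t\setminus Y\) contains \(v\), does not involve \(d\), and blocks \(Y\) by
\eqref{eq:target}. Suppose next that \(t\notin Y\). Then \(Y_d\subseteq S+z\),
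so \(B^z\setminus Y\) contains \(u\) and is chosen by \(d\). It involves \(h\)
only if \(z\notin Y\). In that event \(Y_h\subseteq T\), so \(h\) chooses \(z\)
from \(Y_h+z\). Thus, \(B^z\setminus Y\) blocks \(Y\).

All four cases contradict stability, and the market has no stable allocation.
\end{proof}

\end{document}
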